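\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hecke}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bpi}{\boldsymbol{\pi}}
\newcommand{\bsig}{\bar\sigma}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\val}{val}

\title[Decomposition matrices: all rank two cases]{Decomposition matrices for Hecke algebras of complex reflection groups: all rank two cases}
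\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the decomposition matrices of the Hecke algebras of all complex reflection groups of rank $2$, for all parameters and in every characteristic, in terms of root systems of types $D$ and $E$. Every simple module lifts to the generic algebra, and we show that this property characterizes the irreducible groups of rank at most $2$. We also give a uniform formula for the Schur elements in rank $2$, and deduce that all cyclotomic Hecke algebras of rank $2$ have canonical basic sets in good characteristic.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Notation}

The letter $W$ stands for an irreducible complex reflection group on a complex vector space $V$, and $\Hecke=\Hecke(W)$ for its generic Hecke algebra. We put $\zeta_d:=\exp(2\pi\sqrt{-1}/d)$ and write $\overline\Z\subset\overline\Q\subset\C$ for the algebraic integers and the algebraic numbers. Modules over algebras defined over a field are finite dimensional.

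\subsection{Motivation and earlier work}

When the parameters of $\Hecke$ are specialized, the algebra may cease to be semisimple, and one wants to describe its simple modules in terms of $\Irr(W)$. There are two standard ways to do so. An \emph{optimal basic set} exists when each simple module is the reduction of a generic irreducible character. A \emph{canonical basic set}, in the sense of Geck and Rouquier \cite{GR}, exists when ordering the characters by their $a$-value makes the decomposition matrix unitriangular.

Chlouveraki and Miyachi \cite{CM} proved that both kinds of basic set exist in characteristic $0$ for eighteen cyclotomic Hecke algebras coming from $d$-Harish-Chandra theory. These algebras are attached to nine of the nineteen exceptional groups of rank $2$. Chavli \cite{Cha} then obtained optimal basic sets for $G_4$, $G_8$ and $G_{16}$ with arbitrary complex parameters. Both proofs proceed case by case, with a computer.

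Over $\C$, Chlouveraki, Gordon and Griffeth \cite{CGG} used Cherednik algebras to obtain unitriangularity for every $W$, but with respect to the function $a+A$. They pass from $a+A$ to $a$ for Coxeter groups and for $G(l,1,n)$. For the exceptional groups of rank $2$, we know of no result on canonical basic sets beyond \cite{CM}.

\subsection{Aim and results}\label{aim}

We remove the restrictions on the group of rank $2$, on the parameters and on the characteristic. To each such group we attach a root system $\Phi$, as in the following table. The second and fourth columns are explained in \S\ref{rootsystem}.

\begin{center}
\medskip
\begin{tabular}{|c|c|c|c|c|}
\hline
$W$ & $(p_1,p_2,p_3)$ & $\Phi$ & maximal group & decomposition numbers\\
\hline
$G(de,e,2)$ & $(2,2,n)$ & $D_{n+2}$ & $G(2n,2,2)$ & $\le 2$\\
$G_4,\dots,G_7$ & $(2,3,3)$ & $E_6$ & $G_7$ & $\le 3$\\
$G_8,\dots,G_{15}$ & $(2,3,4)$ & $E_7$ & $G_{11}$ & $\le 4$\\
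$G_{16},\dots,G_{22}$ & $(2,3,5)$ & $E_8$ & $G_{19}$ & $\le 6$\\
\hline
\end{tabular}
\medskip
\end{center}

Each block of a specialized algebra corresponds to an irreducible subsystem of $\Phi$, and its decomposition matrix expresses positive roots as sums of simple roots (Theorem \ref{thm:dec}). Optimal basic sets therefore always exist in rank $2$. This is the largest possible range, since they fail to exist for some specialization of every group of higher rank (Theorem \ref{thm:opt}).

We then express the Schur elements as products over roots (Theorem \ref{thm:schur}). From this formula we obtain canonical basic sets for all cyclotomic Hecke algebras of rank $2$, under a sharp condition on the characteristic (Theorem \ref{thm:can}). We also obtain the rank $2$ case of two conjectures, one from \cite{CM} and one from \cite{CJ} (Theorem \ref{thm:defect}). Another conjecture of \cite{CM} turns out to be false for general cyclotomic parameters (Example \ref{ex:counter}).

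The link between Hecke algebras of rank $2$ and Dynkin quivers is due to Etingof and Rains \cite{ER}. They used additive preprojective algebras over $\C$ to prove that $\Hecke$ is finite over its complex parameter ring, and positive roots already index the generic representations in their work. We use instead the multiplicative preprojective algebras of Crawley-Boevey and Shaw \cite{CBS}, whose theory builds on Katz's middle convolution and is valid over any field. Rigidity of small simple representations of the braid group on three strands was found earlier by Tuba and Wenzl \cite{TW}. The Schur elements in rank $2$ were first computed, family by family, by Malle \cite{Ma1}, who also introduced the reduction to the maximal groups. We do not use his tables.

\section{Preliminaries}

\subsection{Generic and cyclotomic Hecke algebras}

Let $V^{\mathrm{reg}}$ be the complement of the reflecting hyperplanes and let $B=\pi_1(V^{\mathrm{reg}}/W)$. Multiplying the base point by $\exp(2\pi\sqrt{-1}\,t/|Z(W)|)$, for $0\le t\le1$, defines a central element $\bz\in B$. We put $\bpi:=\bz^{|Z(W)|}$.

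For an orbit $\cC$ of reflecting hyperplanes, let $e_\cC$ be the order of the pointwise stabilizer of one of its members, and let $\bs_\cC\in B$ be a corresponding braid reflection. Let $R$ be the Laurent polynomial ring over $\Z$ in variables $u_{\cC,j}$, where $0\le j<e_\cC$. Then $\Hecke$ is the quotient of $RB$ by the relations $\prod_j(\bs_\cC-u_{\cC,j})=0$ \cite{BMR}. It is free of rank $|W|$ over $R$; see \cite[\S2.2]{CCPP} for the history of this theorem.

Write $u_{\cC,j}=\zeta_{e_\cC}^jv_{\cC,j}$. Let $A=\overline\Z[\mathbf v^{\Q}]$ be the ring spanned over $\overline\Z$ by the monomials in the $v_{\cC,j}$ with rational exponents, and let $K$ be its fraction field. The algebra $K\Hecke$ is split semisimple \cite[Theorem 5.2]{Ma2}. Sending all monomials to $1$, which we abbreviate to $\mathbf v=1$, identifies $\Irr(K\Hecke)$ with $\Irr(W)$. We write $\omega_\chi$ for the central character of $\chi$.

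A \emph{specialization} is a ring homomorphism $\theta\colon A\to k$ to an algebraically closed field. Since $A$ is integral over $R$, every homomorphism $R\to k$ extends to one. We put $\Hecke_\theta:=k\otimes_R\Hecke$.

A \emph{cyclotomic Hecke algebra} $\Hecke_\varphi$ is given by integers $n_{\cC,j}$, through the map
\[
\varphi\colon A\to\overline\Z[y^\Q],\qquad v_{\cC,j}^r\mapsto y^{rn_{\cC,j}}.
\]
The substitution $y=\zeta_d^{-1}q$ gives the algebras of \cite{CM}. A specialization of $\Hecke_\varphi$ is a specialization $\theta$ that factors through $\varphi$. For such a $\theta$, let $\theta_0\colon A\to\overline{k(y)}$ be the specialization obtained by applying $\varphi$ and then applying $\theta$ to the constants only. We say that $\theta$ has \emph{good characteristic} if $\Hecke_{\theta_0}$ is semisimple. This holds whenever $\operatorname{char}k$ does not divide $|W|$, because $y=1$ gives the group algebra.

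\subsection{Schur elements}

Let $*$ be the involution of $A$ that inverts monomials and conjugates constants. There is a unique symmetrizing trace $\tau\colon\Hecke\to R$ that becomes the canonical trace of the group algebra at $\mathbf v=1$ and satisfies
\[
\tau(b^{-1})^*\,\tau(\bpi)=\tau(b\bpi)\qquad(b\in B).
\]
This was conjectured in \cite[2.1]{BMM}, where uniqueness is proved. The last cases of existence were settled in the preprint \cite{CCPP}. Theorems \ref{thm:opt} and \ref{thm:dec} below do not use $\tau$.

Taking $b=1$ and $b=\bpi^{-1}$ gives $\tau(1)=1$ and $\tau(\bpi)^*\tau(\bpi)=1$. In particular $\tau(\bpi)\in R^\times$. The Schur elements $s_\chi\in A$ are defined by $\tau=\sum_\chi\chi/s_\chi$, and $s_\chi$ takes the value $|W|/\chi(1)$ at $\mathbf v=1$. We have $\chi(b^{-1})^*=\chi(b)$, since both sides are irreducible characters and they agree at $\mathbf v=1$. Hence (cf.\ \cite[2.8]{BMM})
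\begin{equation}\label{pal}
s_\chi^*=\frac{\tau(\bpi)}{\omega_\chi(\bpi)}\,s_\chi .
\end{equation}
For a cyclotomic algebra we put $a_\chi:=\val_y\varphi(s_\chi)$. This is the convention of \cite{CM}; Lusztig's $a$-function is $-a_\chi$.

\subsection{Decomposition matrix and basic sets}

Let $\theta$ be a specialization. Choose a valuation ring $\cO$ of $K$ that contains $A$ and whose maximal ideal meets $A$ in $\ker\theta$. After enlarging $k$, we may extend $\theta$ to $\cO$. For $\chi\in\Irr(W)$ and a simple $\Hecke_\theta$-module $L$, the decomposition number $d_{\chi,L}$ is the multiplicity of $L$ in the reduction of any $\cO\Hecke$-lattice affording $\chi$ \cite[\S7.4]{GP}. The \emph{blocks} are the classes of the equivalence relation on $\Irr(W)$ generated by having a common constituent.

\begin{definition}
Let $L\mapsto\chi_L$ be an injective map from $\Irr(\Hecke_\theta)$ to $\Irr(W)$ with $d_{\chi_L,L}=1$ for all $L$.
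\begin{enumerate}[(1)]
\item Its image is an \emph{optimal basic set} if $d_{\chi_L,L'}=0$ for all $L'\ne L$.
\item If $\theta$ is a specialization of $\Hecke_\varphi$, its image is a \emph{canonical basic set} if $a_\psi>a_{\chi_L}$ whenever $d_{\psi,L}\ne0$ and $\psi\ne\chi_L$.
\end{enumerate}
\end{definition}

Thus an optimal basic set exists if and only if every simple $\Hecke_\theta$-module \emph{lifts}, that is, is the reduction of an irreducible character.

We need two standard facts on symmetric algebras.
\begin{enumerate}[(S1)]
\item We have $\theta(s_\chi)\neq0$ if and only if the reduction of $\chi$ is simple and $\chi$ is alone in its block (\cite[Theorem 7.5.11]{GP}, \cite[Lemma 2.6]{MR}).
\item Let $\cO\supset R$ be a discrete valuation ring of residue characteristic $0$ whose fraction field splits $\Hecke$, and let $\theta$ be reduction modulo its maximal ideal. For every simple module $L$ and every central $c\in\cO\Hecke$, we have $\sum_\chi d_{\chi,L}\,\omega_\chi(c)/s_\chi\in\cO$.
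\end{enumerate}
For (S2), complete $\cO$ and extend its residue field to an algebraically closed one. The sum is then $\tau(ec)$, where $e$ is a primitive idempotent belonging to $L$.

\subsection{The root system of a group of rank $2$}\label{rootsystem}

Let $W$ have rank $2$ and put $G:=W/Z(W)$. This is a non-cyclic finite group of automorphisms of $\mathbb P(V)$. So there are exactly three orbits $\cC_1,\cC_2,\cC_3$ of lines in $V$ with non-trivial stabilizer in $G$, and the orders $p_i$ of these stabilizers satisfy $\sum_i1/p_i=1+2/|G|$. Every reflecting line lies in one of the $\cC_i$.

Let $e_i$ be the order of the pointwise stabilizer in $W$ of a line of $\cC_i$. It divides $p_i$. We put
\[
f_i:=p_i/e_i,\qquad m:=|G|/|Z(W)|.
\]
If $e_i=1$, then $\cC_i$ carries no parameter, and we set $u_{\cC_i,0}:=1$. Let $x_{i1},\dots,x_{ip_i}\in A$ be the roots of $\prod_j(X^{f_i}-u_{\cC_i,j})$, in any order. They are distinct, and each is a root of unity times a monomial. For each triple $(p_1,p_2,p_3)$, the \emph{maximal group} listed in \S\ref{aim} has $f_1=f_2=f_3=m=1$, and hence order $|G|^2$.

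Let $\Phi$ be the simply laced root system whose Dynkin diagram is a star with centre $\varepsilon_0$ and three legs $\varepsilon_{i1},\dots,\varepsilon_{i,p_i-1}$, numbered outwards. Roots have norm $(\alpha,\alpha)=2$. Write an element of the root lattice as $\alpha=\alpha_0\varepsilon_0+\sum\alpha_{ij}\varepsilon_{ij}$, and call $\alpha_0$ its \emph{level}. With $\alpha_{i0}:=\alpha_0$ and $\alpha_{ip_i}:=0$, put
\[
x^\alpha:=\prod_{i=1}^3\prod_{j=1}^{p_i}x_{ij}^{\,\alpha_{i,j-1}-\alpha_{ij}}.
\]

\begin{definition}
A \emph{label} is a pair $(\sigma,\alpha)\in A\times\Phi$ with $\alpha_0>0$ and $\sigma^{\alpha_0}=x^\alpha$. For a specialization $\theta$ and $\bsig\in k^\times$, put
\[
\Phi(\theta,\bsig):=\{\alpha\in\Phi\mid\theta(x^\alpha)=\bsig^{\alpha_0}\}.
\]
This is a root subsystem. We denote by $\Delta(\theta,\bsig)$ its base consisting of positive roots, and by $[\alpha:\beta]$ the coefficient of $\beta\in\Delta(\theta,\bsig)$ in $\alpha\in\Phi(\theta,\bsig)$.
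\end{definition}

The polynomial $X^{\alpha_0}-x^\alpha$ splits over $A$. Hence every $\alpha\in\Phi(\theta,\bsig)$ of positive level belongs to a label $(\sigma,\alpha)$ with $\theta(\sigma)=\bsig$. In characteristic $0$ this $\sigma$ is unique.

\subsection{Multiplicative preprojective algebras}\label{mpa}

Let $F$ be an algebraically closed field and let $\xi_{ij},\sigma\in F^\times$. Define $\xi^\alpha$ in the same way as $x^\alpha$. We describe the modules for the multiplicative preprojective algebra $\Lambda$ of our star, with parameters $q^\alpha=\sigma^{\alpha_0}/\xi^\alpha$ in the notation of \cite{CBS}.

A module $X$ consists of vector spaces $X_0=X_{i0}$ and $X_{ij}$, with $X_{ip_i}=0$, and of maps $a_{ij}\colon X_{ij}\to X_{i,j-1}$ and $a_{ij}^*\colon X_{i,j-1}\to X_{ij}$. They are subject to the following conditions:
\begin{itemize}
\item on $X_{ij}$, for $j\geq1$, the operators $\xi_{ij}(1+a_{ij}^*a_{ij})$ and $\xi_{i,j+1}(1+a_{i,j+1}a_{i,j+1}^*)$ are equal and invertible;
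\item on $X_0$, the operators $T_i:=\xi_{i1}(1+a_{i1}a_{i1}^*)$ satisfy $T_1T_2T_3=\sigma$.
\end{itemize}
The dimension vector of $X$ is an element of the root lattice. Since our diagram is of Dynkin type, all roots are real, and \cite[Theorems 1.6, 1.8 and 1.9]{CBS} take the following form.

\begin{theorem}[Crawley-Boevey--Shaw]\label{thm:CBS}
The dimension vector gives a bijection from the set of simple $\Lambda$-modules to the positive base of the root system $\{\alpha\in\Phi\mid\xi^\alpha=\sigma^{\alpha_0}\}$. If $X$ and $X'$ are simple with dimension vectors $\beta\ne\beta'$, then $\dim\Ext^1_\Lambda(X,X')=-(\beta,\beta')$.
\end{theorem}

Let $\Gamma(\xi,\sigma)$ be the $F$-algebra generated by $T_1,T_2,T_3$, with relations $T_1T_2T_3=\sigma$ and $\prod_j(T_i-\xi_{ij})=0$. We recall its relation to $\Lambda$ (cf.\ \cite[\S8]{CBS}).

Given a $\Lambda$-module $X$, write $T_i$ also for the operator on $X_{ij}$ in the first condition above. It commutes with the arrows of the $i$-th leg, and both $a_{ij}a_{ij}^*$ and $a_{ij}^*a_{ij}$ equal $T_i/\xi_{ij}-1$. So every closed path at the centre acts as a polynomial in $T_1,T_2,T_3$. Moreover, on $X_0$ we have
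\[
\prod_{l\le j}(T_i/\xi_{il}-1)=a_{i1}\cdots a_{ij}a_{ij}^*\cdots a_{i1}^*,
\]
which vanishes for $j=p_i$. Thus $X_0$ is a $\Gamma(\xi,\sigma)$-module, and a submodule $M\subset X_0$ generates a $\Lambda$-submodule whose central component is $M$.

Conversely, a $\Gamma(\xi,\sigma)$-module $M$ gives a $\Lambda$-module $\widetilde M$ with
\begin{equation}\label{tilde}
\widetilde M_{ij}:=(T_i-\xi_{i1})\cdots(T_i-\xi_{ij})M,\qquad a_{ij}:=\text{inclusion},\qquad a_{ij}^*:=T_i/\xi_{ij}-1.
\end{equation}
If $M$ is simple, then so is $\widetilde M$. If $X$ is simple and $X_0\ne0$, then $X$ is generated by $X_0$ and has no non-zero submodule with zero central component, so $X\cong\widetilde{X_0}$. Hence $X\mapsto X_0$ is a bijection from the simple $\Lambda$-modules with $X_0\neq0$ to the simple $\Gamma(\xi,\sigma)$-modules.

\section{Methodology and results}

\subsection{Main results and outline of the proofs}

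\begin{theorem}\label{thm:opt}
For an irreducible complex reflection group $W$, the following are equivalent.
\begin{enumerate}[\rm(a)]
\item The rank of $W$ is at most $2$.
\item There is an optimal basic set for every specialization of $\Hecke(W)$, in every characteristic.
\item There is an optimal basic set for every complex specialization of every cyclotomic Hecke algebra of $W$.
\end{enumerate}
\end{theorem}

In the next four theorems, $W$ has rank $2$.

\begin{theorem}\label{thm:dec}
Let $\theta\colon A\to k$ be any specialization, and let $\bsig\in k^\times$.
\begin{enumerate}[\rm(1)]
\item Each label $(\sigma,\alpha)$ determines a character $\chi(\sigma,\alpha)\in\Irr(W)$ of degree $\alpha_0$, on which $\bz$ acts by $\sigma^m$. Given $\chi\in\Irr(W)$ and an $m$-th root $\sigma$ of $\omega_\chi(\bz)$, there is exactly one label $(\sigma,\alpha)$ with $\chi=\chi(\sigma,\alpha)$.
\item The simple $\Hecke_\theta$-modules on which $\bz$ acts by $\bsig^m$ are indexed by the roots $\beta\in\Delta(\theta,\bsig)$ of positive level. The module $L(\bsig,\beta)$ has dimension $\beta_0$.
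\item If $(\sigma,\alpha)$ is a label with $\theta(\sigma)=\bsig$, then
\[
d_{\chi(\sigma,\alpha),\,L(\bsig,\beta)}=[\alpha:\beta].
\]
\item The blocks on which $\bz$ specializes to $\bsig^m$ correspond to the irreducible components $\Psi$ of $\Phi(\theta,\bsig)$ that contain a root of positive level. The block of $\Psi$ consists of the $\chi(\sigma,\alpha)$ with $\theta(\sigma)=\bsig$ and $\alpha\in\Psi$.
\end{enumerate}
\end{theorem}

The bounds in the table of \S\ref{aim} follow from (3), since $[\alpha:\beta]\le\alpha_0$.

\begin{theorem}\label{thm:schur}
Let $\chi=\chi(\sigma,\alpha)$, and put $q^\gamma:=x^\gamma\sigma^{-\gamma_0}$ for $\gamma\in\Phi$. Then
\[
s_\chi^2=\Big(\frac{\alpha_0}{m}\Big)^2\,\frac{\sigma^{|G|}}{\tau(\bpi)}\prod_{\substack{\gamma\in\Phi\\(\gamma,\alpha)=1}}(1-q^\gamma).
\]
\end{theorem}

This determines $s_\chi$, which is positive at $\mathbf v=1$. The roots in the product come in pairs $\{\gamma,\alpha-\gamma\}$, and $q^{\alpha-\gamma}=q^{-\gamma}$.

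\begin{theorem}\label{thm:can}
Let $\theta$ be a specialization of a cyclotomic Hecke algebra of $W$. If $\theta$ has good characteristic, in particular if $\operatorname{char}k\nmid|W|$, then there is a canonical basic set for $\theta$. The same holds with $-a$ in place of $a$. If $\theta$ does not have good characteristic, then there is no canonical basic set for $\theta_0$.
\end{theorem}

\begin{theorem}\label{thm:defect}
Let $\theta$ be a complex specialization of a cyclotomic Hecke algebra of $W$. Let $\chi$ and $\psi$ lie in the block of a component $\Psi$ with Coxeter number $h$. Then $\varphi(s_\chi)$ and $\varphi(s_\psi)$ both vanish to order exactly $h-2$ at $\theta$, and the value of $\varphi(s_\chi)/\varphi(s_\psi)$ at $\theta$ lies in $\Q^\times$.
\end{theorem}

The proofs go as follows. Once the value of $\bz$ is fixed, $\Hecke$ becomes an algebra $\Gamma(\xi,\sigma)$, and this gives Theorem \ref{thm:dec} (\S\ref{sec:dec}). In higher rank, we deform the reflection representation until it acquires a constituent that cannot lift (\S\ref{sec:higher}). Theorem \ref{thm:dec} determines the zeros of the Schur elements, and from these we recover the Schur elements themselves (\S\ref{sec:schur}). Finally, we show that $a$ increases with the slope along non-orthogonal roots, which reduces Theorem \ref{thm:can} to a property of reduced words (\S\ref{sec:can}). The Appendix works through one example.

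\subsection{Decomposition matrices in rank $2$}\label{sec:dec}

The following lemma is a uniform version of the presentations used in \cite{Ma1} and \cite[\S6]{ER}.

\begin{lemma}\label{lem:pres}
The number $m$ is an integer. The algebra $\widehat\Hecke:=\Hecke[S]/(S^m-\bz)$ is generated over $R$ by invertible elements $T_1,T_2,T_3$, with the following defining relations: $S=T_1T_2T_3$ is central, and $\prod_j(T_i^{f_i}-u_{\cC_i,j})=0$ for $i=1,2,3$. Moreover, $\bpi=S^{|G|}$.
\end{lemma}

\begin{proof}
Let $U\subset V$ be the complement of all the lines of $\cC_1\cup\cC_2\cup\cC_3$. Then $U/W$ is a principal $\C^\times/Z(W)$-bundle over a sphere with three punctures, and such a bundle is trivial. Hence
\[
\pi_1(U/W)=\langle g_1,g_2,g_3\mid g_1g_2g_3=1\rangle\times\langle\bz\rangle,
\]
where $g_i$ lifts a positive loop around the $i$-th puncture.

Let $\bs_i$ be the class of a small path that turns through the angle $2\pi/e_i$ around a line of $\cC_i$. Its image winds $p_i/e_i$ times around the $i$-th puncture. So, for a suitable choice of the path, $\bs_i=g_i^{f_i}\bz^{-b_i}$ with $b_i\in\Z$. If $e_i>1$, then $\bs_i$ maps to a braid reflection. The group $B$ is obtained from $\pi_1(U/W)$ by killing the $\bs_i$ with $e_i=1$. Thus $\Hecke$ is the quotient of $R[\pi_1(U/W)]$ by the three relations $\prod_j(\bs_i-u_{\cC_i,j})=0$.

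Let $\mathsf l_H$ be a linear form with kernel $H$. The polynomial $\prod_{H\in\cC_i}\mathsf l_H^{e_i}$ has degree $|G|/f_i$. It is $W$-invariant: it is a semi-invariant, and every reflection fixes it. Its winding number is a homomorphism $\nu_i\colon\pi_1(U/W)\to\Z$ with $\nu_i(\bs_j)=\delta_{ij}$ and $\nu_i(\bz)=m/f_i$. So $m$ is an integer divisible by each $f_i$.

Put $n_j:=mb_j/f_j\in\Z$. Then $\nu_i(g_j)=(\delta_{ij}+n_j)/f_i$. Summing over $j$ gives $n_1+n_2+n_3=-1$. The elements $T_i:=g_iS^{-n_i}$ therefore satisfy $T_1T_2T_3=S$ and $T_i^{f_i}=\bs_i$. This change of generators is invertible, which proves the presentation. Finally, $\bpi=S^{m|Z(W)|}=S^{|G|}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dec}]
By Lemma \ref{lem:pres},
\[
\Hecke_\theta/(\bz-\bsig^m)=\widehat\Hecke_\theta/(S-\bsig)=\Gamma(\theta(x),\bsig).
\]
So (2) follows from \S\ref{mpa}.

For (1), apply (2) to the inclusion $\iota\colon A\to\overline K$. It remains to show that every positive root of $\Phi(\iota,\sigma)$ is simple. A root of level $0$ has $x^\alpha=x_{ij}/x_{ij'}\neq1$ for some $j\neq j'$, so all roots of $\Delta(\iota,\sigma)$ have positive level. Suppose that two of them are not orthogonal. By Theorem \ref{thm:CBS}, there is a non-split extension $0\to X'\to Y\to X\to0$ of the corresponding simple $\Lambda$-modules. Since $\overline K\Hecke$ is semisimple, $X'_0$ has a complement in $Y_0$. This complement generates a complement of $X'$ in $Y$, a contradiction. So the roots of $\Delta(\iota,\sigma)$ are mutually orthogonal, and (1) follows.

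For (3), let $M$ be an $\cO\Hecke$-lattice affording $\chi(\sigma,\alpha)$, and let $S$ act on it by $\sigma\in\cO^\times$. Define $\widetilde M$ over $\cO$ by \eqref{tilde}, with $\xi_{ij}=x_{ij}$. Each $\widetilde M_{ij}$ is finitely generated and torsion-free over a valuation ring, so it is free, of rank $\alpha_{ij}$. Hence $k\otimes_\cO\widetilde M$ is a $\Lambda$-module for the parameters $(\theta(x),\bsig)$. Its dimension vector is $\alpha$ and its central component is $k\otimes_\cO M$.

The dimension vectors of its composition factors lie in $\Delta(\theta,\bsig)$ and add up to $\alpha$. As $\Delta(\theta,\bsig)$ is linearly independent, the factor of dimension vector $\beta$ occurs exactly $[\alpha:\beta]$ times. Taking central components is exact, and this gives (3).

For (4), note that if $\theta(\omega_\chi(\bz))=\bsig^m$, then some $m$-th root of $\omega_\chi(\bz)$ specializes to $\bsig$. So $\chi$ has a label with $\theta(\sigma)=\bsig$. By (3), roots in different components give characters with no common constituent. The highest root of $\Psi$ involves every simple root of $\Psi$, so it links all the characters attached to $\Psi$.
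\end{proof}

\begin{proof}[Proof of {\rm(a)}$\Rightarrow${\rm(b)} in Theorem \ref{thm:opt}]
In rank $1$, all simple modules have dimension $1$ and the claim is clear. In rank $2$, given $L(\bsig,\beta)$, choose a label $(\sigma,\beta)$ with $\theta(\sigma)=\bsig$. By Theorem \ref{thm:dec}(3), the reduction of $\chi(\sigma,\beta)$ is $L(\bsig,\beta)$.
\end{proof}

\subsection{Groups of higher rank}\label{sec:higher}

The implication (b)$\Rightarrow$(c) in Theorem \ref{thm:opt} is trivial. We now prove (c)$\Rightarrow$(a). The flat section that we use is familiar from the theory of Dunkl connections \cite{CHL}.

\begin{proof}[Proof of {\rm(c)}$\Rightarrow${\rm(a)} in Theorem \ref{thm:opt}]
Let $W$ have rank $n\geq3$. Choose positive rational numbers $\kappa_H$, indexed by the reflecting hyperplanes and constant on orbits, with $\sum_H\kappa_H=n$. We may choose them so that their sum over any proper non-empty union of orbits is not an integer. Fix an invariant Hermitian form, and let $P_H$ be the orthogonal projection onto $H^\perp$. By Schur's lemma, $\sum_H\kappa_HP_H=\mathrm{id}_V$.

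Let $W'$ be an irreducible parabolic subgroup of rank $r$, with $0<r<n$, and let $V'$ be the span of its roots. Since $V'$ is not $W$-stable, some root of $W$ is neither in $V'$ nor orthogonal to $V'$. Adjoining such a root shows, by induction, that such subgroups exist for every $r$. Put $\kappa':=\frac1r\sum\kappa_H$, the sum being over the hyperplanes of $W'$. The corresponding partial sum of the $\kappa_HP_H$ acts on $V'$ by the scalar $\kappa'$. The remaining terms are positive semidefinite and do not all vanish on $V'$. Hence $0<\kappa'<1$. For $r=1$, this says that $0<\kappa_H<1$.

Define $\theta\colon A\to\C$ by
\[
v_{\cC,1}^t\mapsto\exp(-2\pi\sqrt{-1}\,t\kappa_\cC/e_\cC),\qquad v_{\cC,j}^t\mapsto1\quad(j\ne1).
\]
Since the $\kappa_\cC$ are rational, this is a specialization of a cyclotomic algebra. For fixed $\cC$, the values $\theta(u_{\cC,j})$ are distinct.

For $\psi\in\Irr(W)$, let $m_{\cC,j}(\psi)$ be the multiplicity of the eigenvalue $u_{\cC,j}$ of $\bs_\cC$. By \cite[(1.22)]{BMM}, we have $\omega_\psi(\bpi)=\prod_{\cC,j}v_{\cC,j}^{\,e_\cC|\cC|m_{\cC,j}(\psi)/\psi(1)}$. Therefore
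\begin{equation}\label{pi}
\theta(\omega_\psi(\bpi))=\exp\Big(-\frac{2\pi\sqrt{-1}}{\psi(1)}\sum_\cC|\cC|\,\kappa_\cC\,m_{\cC,1}(\psi)\Big).
\end{equation}

The reduction of the reflection character is the class of the monodromy representation $M$ of the flat connection $d-\sum_H\kappa_HP_H\,d\mathsf l_H/\mathsf l_H$ on $V^{\mathrm{reg}}\times V$ \cite[\S4]{BMR}. On $M$, each $\bs_\cC$ has the eigenvalue $\theta(u_{\cC,1})$ once and the eigenvalue $1$ with multiplicity $n-1$. By \eqref{pi}, $\bpi$ acts trivially on $M$.

The inclusion $V^{\mathrm{reg}}\to V$ is a $W$-equivariant section. It is flat because $\sum_H\kappa_HP_H=\mathrm{id}_V$. So the trivial representation of $B$ is a composition factor of $M$.

We claim that it occurs only once. Take $W'$ as above, of rank $n-1$. The restriction of $V$ to $W'$ is the sum of $V'$ and a trivial line. By \eqref{pi} for $W'$, the element $\bpi$ of the braid group of $W'$ has the eigenvalue $\exp(-2\pi\sqrt{-1}\,\kappa')\ne1$ on $M$, with multiplicity $n-1$. This proves the claim.

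Suppose now that the non-trivial composition factors of $M$ all lift, to characters $\psi_1,\dots,\psi_t$. Then $\sum_i\psi_i(1)=n-1$. For each $\cC$, there is exactly one $i$ with $m_{\cC,1}(\psi_i)=1$, and $\bs_\cC$ acts trivially in the other characters. Let $\mathcal S_i$ be the union of the orbits assigned to $i$ in this way. It is non-empty, because $\psi_i$ is non-trivial.

By \eqref{pi}, the sum $\sum_{H\in\mathcal S_i}\kappa_H$ is an integer multiple of $\psi_i(1)$. By our choice of the $\kappa_H$, the set $\mathcal S_i$ then contains every hyperplane. So $t=1$, and $\psi_1(1)=n-1$ divides $n$. This is impossible for $n\ge3$. Hence some simple $\Hecke_\theta$-module does not lift.
\end{proof}

\subsection{Schur elements in rank $2$}\label{sec:schur}

\begin{proof}[Proof of Theorem \ref{thm:schur}]
In Steps 1--4, we assume that $W$ is maximal. Then $m=1$ and $S=\bz$, the $x_{ij}$ are the independent parameters $u_{\cC_i,j}$, and each character has a single label. We work in $A':=\overline\Q[\mathbf v^{\pm1/N}]$, with $N$ sufficiently divisible. Let $Q_\chi$ be the right-hand side of the formula, and put $r_\chi:=s_\chi^2/Q_\chi$.

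The map $\gamma\mapsto x^\gamma$ is injective on the root lattice. So $q^\gamma$ is a root of unity times a monomial whose exponent depends linearly on $\gamma$, and this exponent vanishes only on the multiples of $\alpha$.

\smallskip\noindent\emph{Step 1: $r_\chi$ is a unit of $A'$.}
Let $\fp$ be a prime of height one in $A'$, with valuation $\nu$. Let $\theta$ be a specialization induced by reduction modulo $\fp$, and put $\bsig:=\theta(\sigma)$. Two multiplicatively independent monomials cannot both be constant on a hypersurface. Hence $\Phi(\theta,\bsig)$ has rank at most $2$, and the component $\Psi$ containing $\alpha$ has type $A_1$ or $A_2$.

If $\Psi$ has type $A_1$, then $\nu(Q_\chi)=0$. Also $\nu(s_\chi)=0$, by (S1) and Theorem \ref{thm:dec}.

Suppose that $\Psi$ has type $A_2$. Exactly two factors $1-q^\gamma$ of $Q_\chi$ lie in $\fp$. They are squarefree, so $\nu(Q_\chi)=2$. Choose a simple root $\beta$ of $\Psi$ of positive level with $[\alpha:\beta]=1$. Exactly one other positive root $\alpha'$ of $\Psi$ involves $\beta$. Let $\chi'=\chi(\sigma',\alpha')$, with $\theta(\sigma')=\bsig$. Applying (S2) to $L(\bsig,\beta)$, first with $c=1$ and then with $c=S-\sigma'$, we get
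\begin{equation}\label{residue}
\nu\Big(\frac1{s_\chi}+\frac1{s_{\chi'}}\Big)\ge0,\qquad\nu\Big(\frac{\sigma-\sigma'}{s_\chi}\Big)\ge0.
\end{equation}
The roots $\alpha$ and $\alpha'$ are not proportional, so $\sigma/\sigma'$ is a root of unity times a non-constant monomial. Thus $\nu(\sigma-\sigma')=1$, and $\nu(s_\chi)\le1$. By (S1), $\nu(s_\chi)\ge1$. So $\nu(r_\chi)=0$ in both cases.

\smallskip\noindent\emph{Step 2: $r_\chi$ is a positive constant.}
The family of the $q^\gamma$ with $(\gamma,\alpha)=1$ is stable under inversion, and $\omega_\chi(\bpi)=\sigma^{|G|}$. So \eqref{pal} gives $r_\chi^*=r_\chi$. A unit fixed by $*$ is constant. At $\mathbf v=1$, both $\sigma^{|G|}$ and $\tau(\bpi)$ become $1$, and the factors $1-q^\gamma$ come in complex conjugate pairs. Hence $r_\chi>0$.

\smallskip\noindent\emph{Step 3: $r_\chi$ does not depend on $\chi$.}
Let $\chi'=\chi(\sigma',\alpha')$ with $\alpha'\ne\varepsilon_0$, and define $q'^\gamma$ using $\sigma'$. There is a simple root $\delta$ of $\Phi$ such that $\alpha:=\alpha'-\delta$ is a root of positive level. This is clear if $\alpha'_0\geq2$. If $\alpha'_0=1$, then $\varepsilon_0$ contributes at most $1$ to $(\alpha',\alpha')=2$, so we may take $\delta\ne\varepsilon_0$.

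Choose $\fp$ containing $1-q'^\delta$. Then $\Psi$ has type $A_2$, with base $\{\alpha,\delta\}$. Let $\chi=\chi(\sigma,\alpha)$, with $\sigma\equiv\sigma'$ modulo $\fp$. By Step 1 and \eqref{residue}, we have $s_\chi/s_{\chi'}\equiv-1$ modulo $\fp$.

We now compare $Q_\chi$ with $Q_{\chi'}$. The reflection in $\delta$ sends $\alpha$ to $\alpha'$, and it preserves both $\Psi$ and the residues of the $q^\gamma$. So the products of the factors with $\gamma\notin\Psi$ are congruent units. For the factors with $\gamma\in\Psi$, put $w:=\sigma'/\sigma\equiv1$. The relations $q^\alpha=q'^{\alpha'}=1$ give $q^\delta=w^{\alpha'_0}$ and $q'^\delta=w^{\alpha_0}$. Hence
\[
\frac{Q_\chi}{Q_{\chi'}}\equiv\frac{\alpha_0^2\,(1-w^{\alpha'_0})(1-w^{-\alpha'_0})}{{\alpha'_0}^2\,(1-w^{\alpha_0})(1-w^{-\alpha_0})}\equiv1 .
\]
The constants $r_\chi$ and $r_{\chi'}$ are therefore equal. By induction on the height, every $r_\chi$ equals the one for $\alpha=\varepsilon_0$.

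\smallskip\noindent\emph{Step 4: $r_\chi=1$.}
Take $\alpha=\varepsilon_0$. Then $\chi$ is a linear character defined over $R$, so $s_\chi\in R$. Also $Q_\chi\in R$, and its leading coefficient for a monomial order is $\pm1$. So $r_\chi$ is a positive integer.

Let $p$ be a prime, and let $\theta$ be a specialization whose kernel meets $R$ in $pR$. Then $\Phi(\theta,\theta(\sigma))=\{\pm\varepsilon_0\}$, so $\theta(s_\chi)\ne0$ by (S1). Hence $p\nmid r_\chi$ for every $p$, and $r_\chi=1$.

\smallskip\noindent\emph{Step 5: the general case.}
Let $\widehat W$ be the maximal group with the same triple $(p_1,p_2,p_3)$ as $W$. By Lemma \ref{lem:pres}, $A\widehat\Hecke$ is obtained from $\Hecke(\widehat W)$ by specializing the parameters to the $x_{ij}$. We match parameters so that this specialization commutes with $*$ and with evaluation at $\mathbf v=1$. Let $\widehat\tau$ be the image of the canonical trace of $\Hecke(\widehat W)$.

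The irreducible characters of $K\widehat\Hecke$ are the $m$ extensions $\widehat\chi$ of each $\chi\in\Irr(W)$, and they correspond to the labels. By Theorem \ref{thm:dec}(3) for $\widehat W$, the one with label $(\sigma,\alpha)$ is the specialization of a character of $\Hecke(\widehat W)$ with the same root $\alpha$. So its Schur element $\widehat s_{\widehat\chi}$ for $\widehat\tau$ is given by Steps 1--4.

A second symmetrizing trace on $A\widehat\Hecke$ is given by
\[
\widetilde\tau\Big(\sum_{j=0}^{m-1}h_jS^j\Big):=\tau(h_0)\qquad(h_j\in A\Hecke).
\]
Its Schur elements are the $ms_\chi$. Two symmetrizing traces differ by a central unit, so $\rho_{\widehat\chi}:=\widehat s_{\widehat\chi}/(ms_\chi)$ is a unit of $A$. It equals $1$ at $\mathbf v=1$, because $|\widehat W|=m|W|$. It is therefore a monomial.

By \eqref{pal}, we have $\rho_{\widehat\chi}^{-2}=\widehat\tau(\bpi)/\tau(\bpi)$. So $\rho_{\widehat\chi}$ is a monomial $\rho$ independent of $\widehat\chi$, and $\widetilde\tau=\rho\widehat\tau$. Evaluating at $1$ gives $\rho=1$. Thus $s_\chi=\widehat s_{\widehat\chi}/m$ and $\tau(\bpi)=\widehat\tau(\bpi)$, which completes the proof.
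\end{proof}

\subsection{The $a$-function and canonical basic sets}\label{sec:can}

Let $\varpi$ and $\varpi_{ij}$ be the fundamental weights dual to $\varepsilon_0$ and $\varepsilon_{ij}$, so that $(\varpi,\alpha)=\alpha_0$. Put $\varepsilon_{i0}:=\varepsilon_0$, $\varpi_{i0}:=\varpi$ and $\varpi_{ip_i}:=0$. The coordinates of $\varpi$ in the basis of simple roots decrease linearly along each leg. So $(\varpi,\varepsilon_0)=1$ reads $(\varpi,\varpi)(\sum_i1/p_i-1)=1$, that is,
\[
(\varpi,\varpi)=|G|/2 .
\]

Fix a cyclotomic algebra $\Hecke_\varphi$. Let $\ell$ be the vector such that $\varphi(x^\gamma)$ is a root of unity times $y^{(\ell,\gamma)}$, for all $\gamma$. For a real number $t$ and a root $\alpha$ of positive level, put
\[
\lambda_t:=\ell-t\varpi,\qquad\mu(\alpha):=\frac{(\ell,\alpha)}{\alpha_0}.
\]
We call $\mu(\alpha)$ the \emph{slope} of $\alpha$. It is the value of $t$ for which $\lambda_t\perp\alpha$. Put also
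\[
N(\alpha,\lambda):=\frac14\sum_{(\gamma,\alpha)=1}|(\lambda,\gamma)|,\qquad a(\alpha):=\mu(\alpha)(\varpi,\varpi)-N(\alpha,\lambda_{\mu(\alpha)}).
\]
For a label $(\sigma,\alpha)$, the elements $\varphi(\sigma)$ and $\varphi(q^\gamma)$ are roots of unity times $y^{\mu(\alpha)}$ and $y^{(\lambda_{\mu(\alpha)},\gamma)}$ respectively. Taking valuations in Theorem \ref{thm:schur} gives
\begin{equation}\label{afun}
a_{\chi(\sigma,\alpha)}=a(\alpha)-\tfrac12\val_y\varphi(\tau(\bpi)).
\end{equation}
The last term does not depend on the character. The key point is the following inequality.

\begin{proposition}\label{prop:mono}
Let $\alpha$ and $\alpha'$ be non-orthogonal roots of positive level with $\mu(\alpha)\le\mu(\alpha')$. Then
\[
a(\alpha')-a(\alpha)\ \ge\ \mu(\alpha')-\mu(\alpha).
\]
\end{proposition}

We need two lemmas. Write $r_\delta$ for the reflection in a root $\delta$. For an edge $\fe=\{\varepsilon_{ij},\varepsilon_{i,j+1}\}$ of the diagram, where $0\le j\le p_i-2$, we call $\varepsilon_{i,j+1}$ the \emph{outer end} of $\fe$, and we put
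\[
\eta_\fe:=\varpi+\sum_{l=1}^jl\,\varepsilon_{il}=(j+1)\varpi_{ij}-j\varpi_{i,j+1}.
\]

\begin{lemma}\label{lem:eta}
\begin{enumerate}[\rm(1)]
\item If $\varepsilon$ is an end of $\fe$, and $\lambda$ is dominant and orthogonal to $\varepsilon$, then $N(\varepsilon,\lambda)=(\lambda,\eta_\fe)$.
\item If $\nu$ lies in the Weyl orbit of $\varpi$ and is not orthogonal to the outer end of $\fe$, then $(\nu,\eta_\fe)\le(\varpi,\varpi)-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\rho$ be half the sum of the positive roots, and let $\rho_\varepsilon$ be half the sum of those orthogonal to $\varepsilon$. Put $\vartheta_\varepsilon:=\rho-\rho_\varepsilon$. Then $N(\varepsilon,\lambda)=\frac12(\lambda,\vartheta_\varepsilon)$, so it suffices to show that $\vartheta_\varepsilon\equiv2\eta_\fe$ modulo $\mathbb R\varepsilon$. Note that $\vartheta_\varepsilon$ is orthogonal to every simple root that is orthogonal to $\varepsilon$.

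First let $\varepsilon=\varepsilon_0$. For $i\ne i'$, the root $\varepsilon_{i1}+\varepsilon_0+\varepsilon_{i'1}$ is simple in $\Phi\cap\varepsilon_0^\perp$. So its inner product with $\vartheta_{\varepsilon_0}-\varepsilon_0/2$ is $3-1=2$. The latter vector is orthogonal to $\varepsilon_0$, hence it equals $\varpi_{11}+\varpi_{21}+\varpi_{31}=2\varpi-\varepsilon_0$. This proves the claim for $\varepsilon_0$.

Now suppose that the claim holds for $\fe$ and its inner end $\varepsilon$, and let $\varepsilon'$ be the outer end. The element $r_\varepsilon r_{\varepsilon'}$ sends $\varepsilon$ to $\varepsilon'$ and permutes the positive roots outside the plane spanned by $\varepsilon$ and $\varepsilon'$. So $\vartheta_{\varepsilon'}\equiv\vartheta_\varepsilon$ modulo this plane. Thus $\vartheta_{\varepsilon'}\equiv2\eta_\fe+c\varepsilon$ modulo $\mathbb R\varepsilon'$, for some $c$.

The vertex $\varepsilon$ has a neighbour other than $\varepsilon'$. This neighbour is orthogonal to $\vartheta_{\varepsilon'}$, to $\eta_\fe$ and to $\varepsilon'$, which forces $c=0$. Finally, the vector $\eta$ attached to the next edge of the leg is congruent to $\eta_\fe$ modulo $\mathbb R\varepsilon'$. So the induction continues.

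(2) Let $w:=r_{\varepsilon_{i,p_i-1}}\cdots r_{\varepsilon_{i,j+1}}$. Applying the reflections one at a time gives $w\eta_\fe=\varpi_{ij}+j\varpi_{i,p_i-1}$. Since $w$ fixes $\varpi$, we have $(\varpi,w\eta_\fe)=(\varpi,\eta_\fe)=(\varpi,\varpi)$.

Write $w\nu=\varpi-\beta$. Every element of the orbit is reached from $\varpi$ by simple reflections that each subtract a positive multiple of a simple root. So $\beta$ has non-negative integer coordinates, and its support is either empty or connected and contains $\varepsilon_0$. We have
\[
(\nu,\eta_\fe)=(\varpi,\varpi)-\beta_{ij}-j\beta_{i,p_i-1}.
\]
Suppose that $\beta_{ij}=0$. Then $\beta_{il}=0$ for all $l\ge j$, so $w\nu$ is orthogonal to $\varepsilon_{il}$ for all $l>j$. It follows that $\nu=w\nu$ is orthogonal to $\varepsilon_{i,j+1}$, contrary to our assumption. Hence $\beta_{ij}\geq1$.
\end{proof}

The second lemma collects standard properties of the heap of a reduced word. Consider an irreducible simply laced root system, and simple roots $\delta_1,\dots,\delta_n$ such that $r_{\delta_1}\cdots r_{\delta_n}$ is reduced. Put $\gamma_k:=r_{\delta_1}\cdots r_{\delta_{k-1}}\delta_k$. Write $k\to l$ if $k<l$, the roots $\delta_k$ and $\delta_l$ are adjacent, and neither of them occurs at a position strictly between $k$ and $l$. Let $\preceq$ be the partial order generated by $\to$.

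\begin{lemma}\label{lem:heap}
\begin{enumerate}[\rm(1)]
\item If $k\to l$, then $(\gamma_k,\gamma_l)=1$.
\item If $k<l$ and $(\gamma_k,\gamma_l)\ne0$, then $k\preceq l$.
\item Suppose that a simple root $\beta$ is involved in some $\gamma_l$. Then there is a least $k$ with $\delta_k=\beta$. It satisfies $[\gamma_k:\beta]=1$, and $k\preceq l$ for every $l$ with $[\gamma_l:\beta]\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show, by induction on $l-k$, that $k\preceq l$ whenever $k<l$ and $\delta_k,\delta_l$ are equal or adjacent. Unless $k\to l$, some position between $k$ and $l$ carries a root that is equal or adjacent to both. When $\delta_k=\delta_l$, this is because the word is reduced. So the induction applies.

For $0\le k<l$, put $\gamma_{k,l}:=r_{\delta_{k+1}}\cdots r_{\delta_{l-1}}\delta_l$. A simple reflection changes a root only if its simple root is equal or adjacent to a member of the support. So, by descending induction on $k$, every member of the support of $\gamma_{k,l}$ is $\delta_h$ for some $h>k$ with $h\preceq l$.

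The case $k=0$ gives (3). For $k\geq 1$ we have $(\gamma_k,\gamma_l)=-(\delta_k,\gamma_{k,l})$, which gives (2). If $k\to l$, then $\gamma_{k,l}$ has coefficient $1$ at $\delta_l$ and coefficient $0$ at $\delta_k$. Its support is connected and the diagram is a tree, so $\delta_l$ is the only neighbour of $\delta_k$ in the support. This gives (1).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mono}]
We may assume that $\alpha\ne\alpha'$. Both sides are defined for every real vector $\ell$ and are continuous in $\ell$. So we may also assume that $\ell$ is \emph{generic}: the slopes of the roots of positive level are distinct, and $\ell$ is orthogonal to no root of level $0$.

As $t$ increases, $\lambda_t$ crosses the walls of the roots $\gamma_1,\dots,\gamma_n$ of positive level, once each, at the times $t_k=\mu(\gamma_k)$. Number the roots so that $t_1<\dots<t_n$. Let $w_k$ be the element of the Weyl group for which $w_k^{-1}\lambda_t$ is dominant between the $k$-th crossing and the next one. Then $w_k=w_{k-1}r_{\delta_k}$ and $\gamma_k=w_{k-1}\delta_k$ for some simple root $\delta_k$, and the word $\delta_1,\dots,\delta_n$ is reduced. Up to the isometry $w_0$, the $\gamma_k$ are the roots of Lemma \ref{lem:heap}. By part (2) of that lemma, it suffices to prove the inequality for $\gamma_k$ and $\gamma_l$ when $k\to l$.

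Let $\fe=\{\delta_k,\delta_l\}$. The vector $\eta_\fe$ is fixed by every simple reflection outside $\fe$, so $w_k\eta_\fe=w_{l-1}\eta_\fe$. By Lemma \ref{lem:eta}(1), the affine function
\[
t\mapsto t\,(\varpi,\varpi)-(\lambda_t,w_k\eta_\fe)
\]
takes the value $a(\gamma_k)$ at $t_k$ and the value $a(\gamma_l)$ at $t_l$. Its derivative is $(\varpi,\varpi)-(\nu,\eta_\fe)$, where we may take either $\nu=-w_k^{-1}\varpi$ or $\nu=-w_{l-1}^{-1}\varpi$.

Both vectors lie in the orbit of $\varpi$, because the longest element sends $\varpi$ to $-\varpi$. The first is not orthogonal to $\delta_k$, and the second is not orthogonal to $\delta_l$, since $\gamma_k$ and $\gamma_l$ have non-zero level. One of $\delta_k,\delta_l$ is the outer end of $\fe$. By Lemma \ref{lem:eta}(2), the derivative is at least $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:can}]
Suppose that $\theta$ has good characteristic. Order the $x_{ij}$ so that $(\ell,\varepsilon_{ij})\ge0$ for all $j\ge1$. Fix a block, given by $\bsig$ and a component $\Psi$.

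Consider labels $(\sigma,\alpha)$ and $(\sigma',\alpha')$ with $\theta(\sigma)=\theta(\sigma')=\bsig$. We claim that
\begin{equation}\label{same}
(\alpha,\alpha')\neq0\ \text{ and }\ \mu(\alpha)=\mu(\alpha')\quad\Longrightarrow\quad\chi(\sigma,\alpha)=\chi(\sigma',\alpha').
\end{equation}
Indeed, $\varphi(\sigma)$ and $\varphi(\sigma')$ are roots of unity times the same power of $y$. Hence $\theta_0(\sigma)=\theta_0(\sigma')$. By Theorem \ref{thm:dec}(4), the two characters lie in the same block for $\theta_0$. Since $\Hecke_{\theta_0}$ is semisimple, these blocks are singletons, by Tits's deformation theorem. This proves \eqref{same}. In particular, each $\alpha\in\Psi$ of positive level determines a single character $\chi_\alpha$ of our block.

Choose a generic $\ell'$ close to $\ell$ with $(\ell',\varepsilon_{ij})>0$ for all $j\geq1$. For $t\ll0$, the vector $\ell'-t\varpi$ is strictly dominant. As $t$ increases, it crosses the walls of the roots $\gamma_1,\dots,\gamma_n\in\Psi$ of positive level, in some order. This order comes from a reduced word for the Weyl group of $\Psi$, as in Lemma \ref{lem:heap}. If $\ell'$ is close enough to $\ell$, then $\mu(\gamma_1)\le\dots\le\mu(\gamma_n)$.

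Let $\beta$ be a simple root of $\Psi$ of positive level, and let $k=k(\beta)$ be given by Lemma \ref{lem:heap}(3). To $L=L(\bsig,\beta)$ we assign $\chi_L:=\chi_{\gamma_k}$. By Theorem \ref{thm:dec}(3), we have $d_{\chi_L,L}=1$.

Any character $\psi$ with $d_{\psi,L}\ne0$ is $\chi_{\gamma_l}$ for some $l$ with $k\preceq l$. Choose a chain $k\to\dots\to l$. Its consecutive roots are non-orthogonal, by Lemma \ref{lem:heap}(1). So \eqref{afun} and Proposition \ref{prop:mono} give
\[
a_\psi-a_{\chi_L}\ge\mu(\gamma_l)-\mu(\gamma_k)\ge0 .
\]
If $a_\psi=a_{\chi_L}$, then all the slopes along the chain are equal, and $\psi=\chi_L$ by \eqref{same}.

It remains to check injectivity. Suppose that $\beta$ and $\beta'$ give the same character. Then $\gamma_{k(\beta)}$ involves $\beta'$, and $\gamma_{k(\beta')}$ involves $\beta$. So $k(\beta)=k(\beta')$, and $\beta=\beta'$. We have thus constructed a canonical basic set.

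For $-a$, order the $x_{ij}$ so that $(\ell,\varepsilon_{ij})\le0$, and build the reduced word from a generic vector close to $-\ell$. The slopes $\mu(\gamma_k)$ are then weakly decreasing, and the same argument applies.

Finally, suppose that $\Hecke_{\theta_0}$ is not semisimple. In a component $\Psi$ for $\theta_0$, all roots of positive level have the same slope. Each of them is joined to the highest root of $\Psi$ by a chain of roots of positive level in which consecutive terms are non-orthogonal. By Proposition \ref{prop:mono}, the function $a$ is constant on every block for $\theta_0$. A canonical basic set would therefore force the decomposition matrix to be the identity. Then $\Hecke_{\theta_0}$ would be semisimple, by a dimension count, which is a contradiction.
\end{proof}

The proof also describes the canonical basic set. The character assigned to $L(\bsig,\beta)$ is $\chi_\alpha$, where $\alpha$ has least slope among the positive roots of $\Psi$ that involve $\beta$.

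\subsection{Conjectures and remarks}

Chlouveraki and Jacon \cite{CJ} conjecture that the order of vanishing of $\varphi(s_\chi)$, called the defect of $\chi$, is constant on blocks. Among the exceptional groups of rank $2$, they verify this for the algebras of \cite{CM}. The second conjecture of \cite[\S3.4]{CM} is stronger: it asserts that $s_\chi/s_\psi$ specializes to a non-zero real number whenever $\chi$ and $\psi$ lie in the same block. Theorem \ref{thm:defect} proves both conjectures in rank $2$, with a rational ratio.

\begin{proof}[Proof of Theorem \ref{thm:defect}]
Introduce a local coordinate $\epsilon$ by $y^r=\theta(y^r)e^{r\epsilon}$. Let $\chi=\chi(\sigma,\alpha)$, with $\alpha\in\Psi$ and $\theta(\sigma)=\bsig$.

In the formula of Theorem \ref{thm:schur}, the factors that vanish at $\epsilon=0$ are those with $\gamma\in\Psi$. There are $2h-4$ of them, forming $h-2$ pairs $\{\gamma,\alpha-\gamma\}$. Each equals $1-\exp(\epsilon\,(\lambda_{\mu(\alpha)},\gamma))$. Here $(\lambda_{\mu(\alpha)},\gamma)\ne0$, because $\varphi(s_\chi)\ne0$.

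The Weyl group of $\Psi$ is transitive on $\Psi$ and preserves the values $\theta(q^\gamma)$. So the product of the other factors at $\epsilon=0$ does not depend on $\alpha$. Neither does $\theta(\sigma^{|G|})$. Hence
\begin{equation}\label{balpha}
\varphi(s_\chi)^2=C\,b_\alpha^2\,\epsilon^{2h-4}\,(1+O(\epsilon)),\qquad b_\alpha:=\alpha_0\prod_{\substack{\{\gamma,\alpha-\gamma\}\subset\Psi}}|(\lambda_{\mu(\alpha)},\gamma)|,
\end{equation}
where $C\ne0$ depends only on the block. The numbers $b_\alpha$ are positive and rational. If $\psi$ has the root $\alpha'\in\Psi$, then the value of $\varphi(s_\chi)/\varphi(s_\psi)$ at $\theta$ is $\pm b_\alpha/b_{\alpha'}$.
\end{proof}

The first conjecture of \cite[\S3.4]{CM} asserts that the sum $\sum_\chi d_{\chi,L}/s_\chi$ never specializes to zero. It was checked there for the eighteen algebras of that paper. It does not extend to all cyclotomic parameters, even in rank $1$.

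\begin{example}\label{ex:counter}
Let $W$ be cyclic of order $14$, so that $s_j=\prod_{i\ne j}(1-u_j/u_i)$. Put $\theta(y)=\zeta_{210}$. Choose the exponents $n_j$ so that the parameters $\zeta_{14}^jy^{n_j}$ specialize to $1,1,1,-1,-1,-1$ and the eight primitive $30$-th roots of unity. Let $L$ be the simple module on which the generator acts by $1$.

The sum in question is minus the sum of the residues of $dT/\big(T\prod_i(1-T/u_i)\big)$ at the three parameters that specialize to $1$. It therefore specializes to $\frac12(1/P)''(1)$, where
\[
P(T)=T\,(1+T)^3\,(T^8+T^7-T^5-T^4-T^3+T+1).
\]
The last factor and its first two derivatives take the values $1$, $4$ and $60$ at $T=1$. So, at $T=1$,
\[
P'/P=1+\tfrac32+4=\tfrac{13}2,\qquad(P'/P)'=-1-\tfrac34+(60-16)=\tfrac{169}4 .
\]
Hence $(1/P)''=\big((P'/P)^2-(P'/P)'\big)/P$ vanishes at $T=1$.
\end{example}

Theorem \ref{thm:opt} settles the lifting problem for all irreducible groups, but Theorems \ref{thm:can} and \ref{thm:defect} concern rank $2$ only. Our method says nothing about canonical basic sets or defects for the non-real exceptional groups of higher rank. Nor do we address the Parity Conjecture of \cite{CM}.

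\section*{Appendix}

We illustrate the results on the example computed with GAP in the Appendix of \cite{CM}. It is the algebra of $G_{12}$ with parameters $(1,-y)$, where $-y$ is specialized to $i=\zeta_4$. Here $\Phi=E_7$ and $m=12$, and
\[
\theta(x_{1j})=(1,i),\qquad\theta(x_{2j})=(1,\zeta_3,\zeta_3^2),\qquad\theta(x_{3j})=(1,i,-1,-i).
\]

We record a root $\alpha$ by its multiplicities $\alpha_{i,j-1}-\alpha_{ij}$. The inner product of two roots $\alpha,\beta$ is then the dot product of these lists minus $\alpha_0\beta_0$. The roots of positive level are obtained from
\[
(10;100;1000),\quad(11;110;1100),\quad(21;111;1110),\quad(22;211;1111)
\]
by permuting the entries within each of the three groups.

Take $\bsig=1$. Exactly seven positive roots satisfy $\theta(x^\alpha)=1$, and they form a system of type $A_3\times A_1$. The component $A_3$ has the base
\[
\beta_1=(10;100;1000),\qquad\beta_2=(11;011;0110),\qquad\beta_3=(01;100;0001).
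\]
The number $(\ell,\alpha)$ is the multiplicity of $x_{12}=-y$. We obtain the following table, in which the characters carry the names used in \cite{CM}, and $b_\alpha$ is defined in \eqref{balpha}.
\[
\begin{array}{l|l|ccc|c|c}
\alpha&\chi_\alpha&\beta_1&\beta_2&\beta_3&\mu(\alpha)&b_\alpha\\\hline
\beta_1&\phi_{1,0}&1&&&0&2\\
\beta_1+\beta_2&\phi_{3,2}&1&1&&1/3&2/3\\
\beta_1+\beta_2+\beta_3&\phi_{4,3}&1&1&1&1/2&1\\
\beta_2&\phi_{2,1}&&1&&1/2&1/2\\
\beta_2+\beta_3&\phi_{3,6}&&1&1&2/3&2/3\\
\beta_3&\phi_{1,12}&&&1&1&2
\end{array}
\]

The three middle columns form the decomposition matrix of the block found in \cite{CM}. The simple roots give the optimal basic set $\{\phi_{1,0},\phi_{2,1},\phi_{1,12}\}$ of this block, and the first three rows give its canonical basic set. The defect is $h-2=2$. The ratios $b_{\beta_1}/b_\alpha$ are $1,3,2,4,3,1$, and these are the absolute values of the specialized generic degrees computed in \cite{CM}.

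The component $A_1$ is spanned by $(11;011;1001)$ and gives a character of degree $2$ and defect zero. For this character, Theorem \ref{thm:schur} yields $|\theta(s_\chi)|=\frac2{12}\cdot1728=288$. This agrees with the value $-288$ found in \cite{CM} for $\phi_{2,5}$.

\end{document}
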